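\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathscr{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Laguerre multiplier sequences]{An elementary proof of the characterization of Laguerre multiplier sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Br\"and\'en and Ottergren that describes the multiplier sequences for generalized Laguerre bases. It uses only textbook complex analysis in one variable.
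\end{abstract}

\maketitle

\section{Introduction}

This note concerns linear operators on $\bR[x]$ that send real-rooted polynomials to real-rooted polynomials. All constants, including zero, count as real-rooted. P\'olya and Schur \cite{PS} found the operators of this kind that have the monomials as eigenvectors, and Borcea and Br\"and\'en \cite{BB} described the general ones. Bleecker and Csordas \cite{BC} asked what becomes of the first result in other bases.

\begin{problem}\label{pr}
Given a basis $\PP=\{P_n\}_{n=0}^\infty$ of $\bR[x]$, for which real sequences $\{\lambda_n\}_{n=0}^\infty$ does the linear operator $P_n\mapsto\lambda_nP_n$ preserve real-rootedness?
\end{problem}

These sequences are the \emph{$\PP$-multiplier sequences}. Piotrowski \cite{P} solved Problem~\ref{pr} for the Hermite basis. Here we consider, for $\alpha>-1$, the basis $\LL_\alpha$ of \emph{generalized Laguerre polynomials}
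\begin{equation}\label{def}
L_n^{(\alpha)}(x)=\sum_{k=0}^n\binom{n+\alpha}{n-k}\frac{(-x)^k}{k!}.
\end{equation}
A sequence is \emph{trivial} if it vanishes outside some pair of consecutive indices. Forg\'acs and Piotrowski \cite{FP} showed that trivial sequences are $\LL_\alpha$-multiplier sequences, and obtained partial results on the others. The full answer is due to Br\"and\'en and Ottergren.

\begin{theorem}[Theorem 1.1 in \cite{BO}]\label{main}
Let $\alpha>-1$. Write a non-trivial real sequence as $\lambda_n=\sum_{k=0}^n\binom nk a_k$, and attach to it the formal power series
$$
p(y)=\sum_{k=0}^\infty\binom{k+\alpha}{k}a_ky^k .
$$
Then $\{\lambda_n\}_{n=0}^\infty$ is an $\LL_\alpha$-multiplier sequence if and only if $p$ is a polynomial all of whose zeros are real and lie in $[-1,0]$.
\end{theorem}

\begin{remark}
The polynomial $p(y)=y+\theta$ belongs to $\lambda_n=\theta+n/(\alpha+1)$. This case was settled in \cite[Section 2]{FP}.
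\end{remark}

Both directions of the proof in \cite{BO} rest on the Borcea--Br\"and\'en theorem, on a formula for the symbol of the operator, and on the action of classical multiplier sequences on the Laguerre--P\'olya class in two variables. That proof also calls on the theorems of P\'olya--Schur and Hermite--Biehler, and on results of Laguerre and Piotrowski about multiplier sequences. None of these is used below. We need only Laguerre's differential equation and the theorems of Montel, Hurwitz and Hadamard.

Our proof of sufficiency is an induction that removes one linear factor from $p$ and raises $\alpha$ by one. Each step is checked with a logarithmic derivative, in the manner of Lieb and Sokal \cite{LS}. For necessity we show that the operator cannot create a double zero at the origin from a polynomial of large degree with simple real zeros. Perturbations of such polynomials were used earlier in \cite[Section 3]{BB} and \cite[Section 4]{FP}. The series $q$ below comes from \cite{BO}, and the last three paragraphs of Section~\ref{nec} adapt the arguments made there with the Wronskian of $p$ and $q$.

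\section{Proof of Theorem \ref{main}}

Put $\beta=\alpha+1>0$, $D=d/dx$ and $\bH=\{z\in\bC:\Im z>0\}$. We write $L_n$ for $L_n^{(\alpha)}$. Laguerre's differential equation \cite[(5.1.2)]{Sz} reads
$$
\delta L_n=nL_n,\qquad\text{where }\ \delta=(x-\beta)D-xD^2 .
$$
The relations in Theorem~\ref{main} are triangular, so they give a bijection between all real sequences and all real formal power series $p(y)=\sum_kp_ky^k$. Let $T$ be the operator $L_n\mapsto\lambda_nL_n$, extended linearly to $\bC[x]$. We call it \emph{the operator of $p$ in $\LL_\alpha$}. The series $p$ describes $T$ at the origin.

\begin{lemma}\label{origin}
Let $q(y)=\beta y\,p(y)+y(y+1)p'(y)$. For every polynomial $f$,
\begin{equation}\label{at0}
(Tf)(0)=\big(p(-D)f\big)(0)\qquad\text{and}\qquad-\beta\,(Tf)'(0)=\big(q(-D)f\big)(0).
\end{equation}
No other operator that is diagonal in $\LL_\alpha$ satisfies the first identity.
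\end{lemma}

\begin{proof}
By \eqref{def},
$$
\big(p(-D)L_n\big)(0)=\sum_{k=0}^n\binom{k+\alpha}{k}\binom{n+\alpha}{n-k}a_k=\binom{n+\alpha}{n}\sum_{k=0}^n\binom nka_k=\lambda_nL_n(0).
$$
This gives the first identity, and also the uniqueness, because $L_n(0)\ne0$.

It suffices to check the second identity on $e_k=(-x)^k/k!$. We have $(Te_k)(0)=p_k$ and $\delta e_k=ke_k+(k-1+\beta)e_{k-1}$, where $e_{-1}=p_{-1}=0$. Since $T$ commutes with $\delta$,
$$
-\beta\,(Te_k)'(0)=(\delta Te_k)(0)=(T\delta e_k)(0)=kp_k+(k-1+\beta)p_{k-1},
$$
and this is the coefficient of $y^k$ in $q$.
\end{proof}

We also record two simple facts. Call $f\in\bC[x]$ \emph{stable} if it has no zero in $\bH$. A non-zero real polynomial is stable exactly when it is real-rooted. Since $f'/f=\sum_\xi(x-\xi)^{-1}$, summed over the zeros, a stable $f$ satisfies
\begin{equation}\label{log}
\Im(f'/f)\le0\ \text{ on }\bH,\quad\text{with strict inequality unless $f$ is constant.}
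\end{equation}

\begin{lemma}\label{local}
Let $\phi\not\equiv0$ be a real rational function with a zero or pole of order $m\ge2$ at $z_0\in\{0,\infty\}$. Then $\Im\phi$ takes positive, negative and zero values at points of $\bH$ arbitrarily close to $z_0$.
\end{lemma}

\begin{proof}
Near $z_0$ we have $\phi(z)\sim cz^{\pm m}$ with $c$ real and non-zero. So on every circle $|z|=\rho$ close to $z_0$, the function $\Im\phi$ has opposite signs at the arguments $\pi/(2m)$ and $3\pi/(2m)<\pi$. It vanishes in between.
\end{proof}

\subsection{Proof of Necessity}\label{nec}

Let $\{\lambda_n\}_{n=0}^\infty$ be a non-trivial $\LL_\alpha$-multiplier sequence. Non-triviality means that we can fix indices with $\ell\ge j+2$ and $\lambda_j\lambda_\ell\ne0$.

\begin{lemma}\label{double}
If $g\in\bR[x]$ has degree at least $\ell$ and its zeros are real and simple, then $(Tg)(0)$ and $(Tg)'(0)$ are not both zero.
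\end{lemma}

\begin{proof}
For all small real $s$ and $t$, the polynomial $g+sL_j/\lambda_j+tL_\ell/\lambda_\ell$ is real-rooted, and hence so is its image $Tg+sL_j+tL_\ell$.

Suppose that $Tg\equiv0$. By scaling, $L_j+tL_\ell$ is then real-rooted for every real $t$, so $L_j/L_\ell$ takes no real value on $\bH$. But it has a zero of order $\ell-j\ge2$ at $\infty$, contrary to Lemma~\ref{local}.

Suppose that $Tg\not\equiv0$ has a multiple zero at $0$. Then so has $Tg/L_j$, and by Lemma~\ref{local} this function takes arbitrarily small real values $-s$ on $\bH$. For such $s$ the non-zero polynomial $Tg+sL_j$ has a zero in $\bH$, again a contradiction.
\end{proof}

Now apply \eqref{at0} to $f(x)=(1-xy/n)^n$. With $\gamma_{n,k}=n(n-1)\cdots(n-k+1)/n^k$ and $q(y)=\sum_kq_ky^k$, we obtain the real polynomials
$$
P_n(y):=(Tf)(0)=\sum_k\gamma_{n,k}\,p_ky^k,\qquad
Q_n(y):=-\beta\,(Tf)'(0)=\sum_k\gamma_{n,k}\,q_ky^k .
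$$

\begin{lemma}\label{indep}
If $n>\ell$ and $y\in\bH$, then the numbers $P_n(y)$ and $Q_n(y)$ are linearly independent over $\bR$. Hence $P_n$ is stable, and $\Im(Q_n/P_n)$ has constant sign on $\bH$.
\end{lemma}

\begin{proof}
Otherwise there is a complex $c\ne0$ with $\Re(cP_n(y))=\Re(cQ_n(y))=0$. The real polynomial
$$
g(x)=c\,(1-xy/n)^n+\bar c\,(1-x\bar y/n)^n=c\prod_{\omega^n=-\bar c/c}\big((1-xy/n)-\omega(1-x\bar y/n)\big)
$$
then satisfies $(Tg)(0)=(Tg)'(0)=0$. The $n$ numbers $\omega$ are distinct points of the unit circle, and $x\mapsto(n-xy)/(n-x\bar y)$ maps $\bR\cup\{\infty\}$ bijectively onto that circle. Thus $g$ has degree $n$ or $n-1$, and its zeros are real and simple. This contradicts Lemma~\ref{double}.
\end{proof}

We pass to the limit by the classical estimate of Laguerre--P\'olya theory (compare \cite[Chapter VIII]{L}). Note that $0\le\gamma_{n,k}\le1$, and that $\gamma_{n,k}\to1$ as $n\to\infty$. Let $p_m$ be the first non-zero coefficient of $p$. For large $n$, Lemma~\ref{indep} gives
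$$
P_n(y)=c_ny^m\prod_i(1+t_{n,i}\,y),\qquad t_{n,i}\in\bR .
$$
Here $c_n\to p_m\ne0$. The sums $\sum_it_{n,i}$ and $\sum_it_{n,i}^2$ also converge, since they are fixed polynomials in the coefficients of $y^{m+1}$ and $y^{m+2}$ in $P_n/c_n$. From $|1+z|^2\le\exp(2\Re z+|z|^2)$ we get
\begin{equation}\label{growth}
|P_n(y)|\le|c_n|\,|y|^m\exp\Big(\Re y\sum_it_{n,i}+\frac{|y|^2}2\sum_it_{n,i}^2\Big)\le Ce^{C|y|^2}
\end{equation}
for all $y\in\bC$, with $C$ independent of $n$. By Montel's theorem, $p$ is entire and $P_n\to p$ locally uniformly. Then $q$ is entire too, and $Q_n\to q$ by dominated convergence. By Hurwitz's theorem $p$ has only real zeros, and \eqref{log} gives $\Im(p'/p)\le0$ on $\bH$.

Consider the function
$$
R(y)=\frac{q(y)}{p(y)}=\beta y+y(y+1)\frac{p'(y)}{p(y)} .
$$
At $y=(-1+i)/2$ we have $y(y+1)=-1/2$, so $\Im R\ge\beta/2>0$ there. The constant sign in Lemma~\ref{indep} is therefore positive for large $n$, and
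\begin{equation}\label{pick}
\Im R\ge0\quad\text{on }\bH .
\end{equation}

If $\xi$ is a zero of $p$ of multiplicity $M$, then $\varepsilon\Im R(\xi+i\varepsilon)\to-M\xi(\xi+1)$ as $\varepsilon\downarrow0$. By \eqref{pick}, $\xi\in[-1,0]$.

In particular $p$ has finitely many zeros. It also obeys the bound in \eqref{growth}, so Hadamard's factorization theorem gives $p=Ke^h$ with polynomials $K$ and $h$. Hence
$$
R=\beta y+y(y+1)(K'/K+h')
$$
is a real rational function. If $h'\not\equiv0$, then $R$ has a pole of order at least two at $\infty$, which Lemma~\ref{local} and \eqref{pick} forbid. So $p$ is a polynomial with all its zeros in $[-1,0]$. \qed

\subsection{Proof of Sufficiency}

The next lemma expresses the operator of $p$ in terms of an operator of smaller degree.

\begin{lemma}\label{rec}
Let $p(y)=(y+\theta)\,r(y)$, where $\theta$ and the polynomial $r$ are real. Let $T$ be the operator of $p$ in $\LL_\alpha$, and $U$ the operator of $r$ in $\LL_{\alpha+1}$. Then, for every polynomial $f$,
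\begin{equation}\label{step}
\beta\,Tf=xw'+\beta w+(1-\theta)\,xv,\qquad\text{where }\ v=U(f'),\quad w=U(\theta f-f').
\end{equation}
\end{lemma}

\begin{proof}
Denote the right-hand side by $Sf$. Let $\mu_0,\mu_1,\dots$ be the eigenvalues of $U$, and put $\mu_{-1}=0$ and $L_{-1}^{(\alpha+1)}=0$. If $f=L_n^{(\alpha)}$, then \eqref{def} and Pascal's rule give
$$
f'=-L_{n-1}^{(\alpha+1)},\qquad f-f'=L_n^{(\alpha+1)} .
$$
Hence $v=\mu_{n-1}f'$ and $w=\theta\mu_n(f-f')-(1-\theta)\mu_{n-1}f'$, so that
\begin{align*}
Sf&=\theta\mu_n(xD+\beta)(f-f')+(1-\theta)\mu_{n-1}(xf'-xf''-\beta f')\\
&=\theta\mu_n(\delta+\beta)f+(1-\theta)\mu_{n-1}\,\delta f .
\end{align*}
Thus $S$ is diagonal in $\LL_\alpha$. For arbitrary $f$, Lemma~\ref{origin} applied to $U$ gives
$$
(Sf)(0)=\beta w(0)=\beta\,\big(r(-D)(\theta-D)f\big)(0)=\beta\,\big(p(-D)f\big)(0).
$$
So $S=\beta T$ by the uniqueness in Lemma~\ref{origin}.
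\end{proof}

We may assume that $p(y)=\prod_{i=1}^d(y+\theta_i)$ with $0\le\theta_i\le1$. Suppose first that all $\theta_i$ are positive. We prove by induction on $d$, for all $\alpha>-1$ at once, that $T$ maps stable polynomials to stable polynomials. For $d=0$ the operator $T$ is the identity.

Let $d\ge1$, and use the notation of Lemma~\ref{rec} with $\theta=\theta_d$. Let $f$ be stable and put $u=Uf$, so that $w=\theta u-v$. By \eqref{log}, $cf-f'$ is stable whenever $c\ne0$ and $\Im c\ge0$. By the induction hypothesis, $u$ and all the polynomials $cu-v=U(cf-f')$ are stable. Taking $c=\theta$ shows that $w$ is stable. Letting $c$ range over $\bH$ shows that $\Im(v/u)\le0$ on $\bH$. Since $\Im(v\bar w)=\theta\Im(v\bar u)$, we also have $\Im(v/w)\le0$ on $\bH$. Now \eqref{step} gives, for $x\in\bH$,
$$
\Im\frac{\beta\,Tf}{xw}=\Im\frac{w'}{w}+\Im\frac\beta x+(1-\theta)\Im\frac vw<0,
$$
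because the middle term is negative and the other two are non-positive. Hence $Tf$ is stable, which completes the induction. In particular $T$ preserves real-rootedness.

If some $\theta_i$ are zero, replace them by $\varepsilon$ and let $\varepsilon\downarrow0$. For a fixed real-rooted $f$, the polynomial $Tf$ has degree at most $\deg f$ and depends linearly on $p$. By Hurwitz's theorem the limit is real-rooted, possibly zero. Theorem~\ref{main} is proved. \qed

\begin{thebibliography}{9}

\bibitem{BC} D.~Bleecker and G.~Csordas, \emph{Hermite expansions and the distribution of zeros of entire functions}, Acta Sci. Math. (Szeged) \textbf{67} (2001), 177--196.

\bibitem{BB} J.~Borcea and P.~Br\"and\'en, \emph{P\'olya--Schur master theorems for circular domains and their boundaries}, Ann. of Math. (2) \textbf{170} (2009), 465--492.

\bibitem{BO} P.~Br\"and\'en and E.~Ottergren, \emph{A characterization of multiplier sequences for generalized Laguerre bases}, Constr. Approx. \textbf{39} (2014); arXiv:1210.7151.

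\bibitem{FP} T.~Forg\'acs and A.~Piotrowski, \emph{Multiplier sequences for generalized Laguerre bases}, Rocky Mountain J. Math. \textbf{43} (2013); arXiv:1002.0759.

\bibitem{L} B.~Ja.~Levin, \emph{Distribution of Zeros of Entire Functions}, revised ed., Amer. Math. Soc., Providence, RI, 1980.

\bibitem{LS} E.~H.~Lieb and A.~D.~Sokal, \emph{A general Lee--Yang theorem for one-component and multicomponent ferromagnets}, Comm. Math. Phys. \textbf{80} (1981), 153--179.

\bibitem{P} A.~Piotrowski, \emph{Linear operators and the distribution of zeros of entire functions}, Ph.D. thesis, University of Hawai`i, 2007.

\bibitem{PS} G.~P\'olya and I.~Schur, \emph{\"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen}, J. Reine Angew. Math. \textbf{144} (1914), 89--113.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

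\end{thebibliography}

\end{document}
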